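# Floquet Dirac bands that survive timing errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A switched Su-Schrieffer-Heeger lattice has two linear Floquet bands with winding numbers ±1, but a timing error opens a gap between them. We prove that one auxiliary site per cell and one more switching step remove this gap exactly. The new protocol gives the same Dirac bands at its nominal period $T_0$ and keeps their winding numbers for every period with $|T-T_0|<T_0/3$. The auxiliary site is necessary, because a two-band drive with exponentially decaying tunneling can wind only at isolated periods. We also find a linear space of three-band drives in which the winding survives all small errors in timing, amplitude and pulse shape.

---

A band of a driven 1D lattice can wind around the quasienergy zone as the crystal momentum $q$ crosses the Brillouin zone (BZ) [1]. The windings of all bands sum to zero, so a winding band must cross another band, and such crossings are normally avoided. Budich, Hu and Zoller [2] found a drive with two exactly linear winding bands. Lu *et al.* [3] realized it with ultracold atoms, measured the winding numbers, and observed a gap proportional to the timing error. Here we give a protocol with the same Dirac bands whose gap and winding numbers are unaffected by timing errors below one third.

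Earlier lattice protocols also rely on tuning or on a limit. Thouless pumps wind in the adiabatic limit and generically acquire gaps at finite period [4,5]. Rapid-cycle [6], counterdiabatic [7], time-optimal [8] and flat-band [9] protocols wind exactly when their couplings are matched to the period. Jumping protocols keep the pumped charge close to an integer under amplitude errors [10]. Other approaches change the setting, using loss [11], the infinitely many bands of a traveling wave [12], or a prescribed discrete-time map [13]. To our knowledge, no fixed waveform on a lossless, finite-range lattice was known to wind over an interval of periods. We show that two bands never suffice for this and that three do.

We set $\hbar$ and the lattice constant to one. The Su-Schrieffer-Heeger (SSH) lattice has sites $|{\uparrow}\rangle,|{\downarrow}\rangle$ in each cell and Bloch Hamiltonian $-JA(q)-J'\sigma_x$, where $A(q)=\sigma_x\cos q-\sigma_y\sin q$. References [2,3] switch on $J=J_0$ and then $J'=J_0$, each for a time $\tau$. With the signs of Ref. [3] and $\phi=2J_0\tau$, the Floquet operator is

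$$U_S(q)=e^{i\phi\sigma_x/2}\,e^{i\phi A(q)/2}.$$

At $\phi=\pi$ this equals $-e^{-iq\sigma_z}$, the evolution of a massless Dirac particle. A fractional timing error $\delta$ gives $\phi=\pi(1+\delta)$. Since $U_S(0)=e^{i\phi\sigma_x}$, a small error opens a gap $2\pi|\delta|/T$, and a $q=0$ pseudospin flips with probability $\sin^2(N\pi\delta)$ after $N$ periods.

We write the eigenvalues of a Floquet operator $U(q)$ as $e^{-i\theta_\alpha(q)}$. For a unitary matrix analytic in one real variable, the eigenvalues and eigenprojectors continue analytically through every crossing [14]. An eigenstate that is continuous in $q$ must follow one of these branches. Their winding numbers are $\nu_\alpha=\lim_{q\to\infty}\theta_\alpha(q)/q$.

***Protocol.*** We add a site $|a\rangle$ to each cell, on which the Pauli matrices vanish. Let $|\pm\rangle=(|{\uparrow}\rangle\pm|{\downarrow}\rangle)/\sqrt2$ and $P_x=|x\rangle\langle x|$. The orthonormal modes

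$$|b_j\rangle=\tfrac12\big(|j,-\rangle+|j+1,-\rangle+|j,a\rangle-|j+1,a\rangle\big)$$

have, up to a phase, the Bloch vector $|b(q)\rangle=\cos\frac q2\,|-\rangle+i\sin\frac q2\,|a\rangle$. The protocol applies three configurations, each for a time $\tau$:

$$\begin{aligned}H_{\rm I}&=-J_0A(q)+2J_0P_a,\\ H_{\rm II}&=-J_0\sigma_x+2J_0P_a,\\ H_{\rm III}&=-4J_0P_{b(q)}.\end{aligned}\tag{1}$$

Configurations I and II are those of Ref. [3], with the auxiliary site decoupled. All tunneling amplitudes are real, have magnitude at most $J_0$, and reach no further than the adjacent cell. The period is $T=3\tau=T_0(1+\delta)$ with $T_0=3\pi/(2J_0)$, and

$$U(q)=e^{2i\phi P_{b(q)}}\,V(q),\qquad V(q)=e^{-2i\phi P_a}U_S(q).\tag{2}$$

The added factors equal the identity at perfect timing, a device borrowed from composite pulses [15]. Here they cancel the splitting at the Dirac point to all orders.

**Theorem 1.** *The protocol (1) has the following properties.*

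*(a) At $\delta=0$ it gives exact Dirac bands and a decoupled flat band,*

$$U(q)=U_0(q)\equiv-e^{-iq\sigma_z}\oplus1.\tag{3}$$

*(b) For $|\delta|<1/3$ the gap at $q=0$ is zero, and the crossing is linear with velocities $\pm\cos(\pi\delta/2)/T$. The three bands have winding numbers $+1,0,-1$. For $1/3<|\delta|<1$ no band winds.*

*(c) A particle with momentum $q$ prepared in $|{\uparrow}\rangle$ or $|{\downarrow}\rangle$ is found outside that state after $N$ periods with probability at most*

$$\pi^2\delta^2\left[\tfrac14+2\sin^2(q/2)\right]+O(|\delta|^3),\tag{4}$$

*uniformly in $N$ and $q$.*

We prove (a) and (b) below, and (c) in the Supplemental Materials (SM).

***Dispersion.*** Setting $\phi=\pi$ in Eq. (2) proves (a). Now take any $0<\phi<2\pi$. At $q=0$ and $q=\pi$, every term of Eq. (1) is diagonal in the basis $|+\rangle,|-\rangle,|a\rangle$. Adding the phases gives

$$U(0)=\mathrm{diag}\big(e^{i\phi},e^{i\phi},e^{-2i\phi}\big),\qquad U(\pi)=1.\tag{5}$$

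The pseudospin states therefore stay degenerate at $q=0$, and all three bands meet at the BZ edge.

The slopes $\partial_q\theta_\alpha$ at a crossing are the eigenvalues, within the degenerate subspace, of the displacement operator

$$G(q)=iU^\dagger\partial_qU=\int_0^T\!dt\;U^\dagger(q,t)\,\partial_qH(q,t)\,U(q,t),$$

where $U(q,t)$ is the evolution up to time $t$. At $q=0,\pi$ this evolution is diagonal, and $\partial_qH_{\rm II}=0$. The operator $\partial_qH_{\rm I}$ couples only $|+\rangle$ and $|-\rangle$, with strength $J_0$, while their energies differ by $2J_0$. The operator $\partial_qH_{\rm III}$ couples only $|-\rangle$ and $|a\rangle$, with strength $2J_0$, while their energies differ by $4J_0$. At both momenta the only nonzero elements of $G$ are therefore the following two and their conjugates:

$$\begin{aligned}|G_{+-}|&=J_0\Big|\int_0^\tau e^{2iJ_0t}dt\Big|=\sin(\phi/2),\\ |G_{-a}|&=2J_0\Big|\int_0^\tau e^{4iJ_0t}dt\Big|=|\sin\phi|.\end{aligned}\tag{6}$$

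The slopes at $q=0$ are $\pm\sin(\phi/2)=\pm\cos(\pi\delta/2)$. Those at $q=\pi$ are $0$ and $\pm[\sin^2(\phi/2)+\sin^2\phi]^{1/2}$.

Keeping the phases, the pseudospin block of $G(0)$ is $[\sigma_y\sin\phi+\sigma_z(1-\cos\phi)]/2$. A $q=0$ condensate in $|{\uparrow}\rangle$ thus returns to $|{\uparrow}\rangle$ and advances by $\cos^2(\pi\delta/2)$ cells in every period. The zitterbewegung seen in Ref. [3] is absent.

It remains to exclude further crossings.

**Lemma.** *Let $V$ be a $3\times3$ unitary that is not a multiple of the identity. Let the unit vector $|b\rangle$ have nonzero projection on every eigenspace of $V$. If $e^{i\gamma}\ne1$, then $e^{i\gamma P_b}V$ has three distinct eigenvalues.*

*Proof.* The eigenvalue equation is equivalent to

$$(V-\lambda)|\psi\rangle=\lambda(e^{-i\gamma}-1)\langle b|\psi\rangle\,|b\rangle.$$

If $\lambda$ is not an eigenvalue of $V$, then $|\psi\rangle\propto(V-\lambda)^{-1}|b\rangle$ is unique. Otherwise, projecting onto the corresponding eigenspace $E$ gives $\langle b|\psi\rangle=0$. Then $|\psi\rangle\in E\cap b^\perp$, a space of dimension $\dim E-1\le1$. ∎

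For $q\neq0,\pi$ we have $|\langle-|U_S|+\rangle|=|\sin(\phi/2)\sin q|\neq0$. Hence $|+\rangle$ is not an eigenvector of $U_S$, and each pseudospin eigenvector of $U_S$ overlaps $|-\rangle$ and therefore $|b(q)\rangle$. The remaining eigenvector of $V$ is $|a\rangle$, which also overlaps $|b(q)\rangle$. By the Lemma, $U(q)$ is nondegenerate for $\phi\neq\pi$. For $\phi=\pi$ the same follows from Eq. (3).

***Winding number.*** These facts determine the winding through a general criterion. For a three-band drive of finite range, let $\tilde U=U\exp(\frac i3\int_0^T\mathrm{tr}H\,dt)\in SU(3)$. The removed phase is periodic in $q$, so it changes no winding number. We call the drive *pinned* with angle $\Phi$ if

$$\tilde U(\pi)=1,\qquad\tilde U(0)=e^{-i\Phi(P_a-1/3)}.\tag{7}$$

We call a pinned drive *regular* if $\Phi\notin2\pi\mathbb Z$, the bands meeting at $q=0$ and at $q=\pi$ have distinct slopes, and there are no other degeneracies.

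**Theorem 2.** *A regular pinned drive has winding numbers $+1,0,-1$ if $\Phi$ lies in $(2\pi,4\pi)$ modulo $6\pi$. Otherwise all its winding numbers vanish.*

*Proof.* We use ordered eigenphases, as in Ref. [16]. Arrange the eigenphases of $\tilde U(q)$ and all their $2\pi$ translates in order. Moving a window of three consecutive entries by one place changes its sum by $2\pi$. There is therefore a unique triple with

$$\vartheta_1\ge\vartheta_2\ge\vartheta_3\ge\vartheta_1-2\pi,\qquad\vartheta_1+\vartheta_2+\vartheta_3=0.$$

It is continuous and periodic in $q$, and it vanishes at $q=\pi$. At $q=0$, Eq. (7) gives:

| Range | $(\vartheta_1,\vartheta_2,\vartheta_3)$ | Degeneracy |
|---|---|---|
| $0<\Phi<2\pi$ | $(\frac{2\Phi}3,\,-\frac\Phi3,\,-\frac\Phi3)$ | $\vartheta_2=\vartheta_3$ |
| $2\pi<\Phi<4\pi$ | $(2\pi-\frac\Phi3,\,\frac{2\Phi}3-2\pi,\,-\frac\Phi3)$ | $\vartheta_1=\vartheta_3+2\pi$ |
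| $4\pi<\Phi<6\pi$ | $(2\pi-\frac\Phi3,\,2\pi-\frac\Phi3,\,\frac{2\Phi}3-4\pi)$ | $\vartheta_1=\vartheta_2$ |

Since their slopes are distinct, the analytic branches reverse their order at each crossing. In the first and third rows, the crossings only permute $\vartheta_1,\vartheta_2,\vartheta_3$. The branches remain bounded and do not wind.

In the second row, consider the branch equal to $\vartheta_1$ on $(-\pi,0)$. It continues as $\vartheta_3+2\pi$ on $(0,\pi)$, and as $\vartheta_1+2\pi$ beyond the triple point at $\pi$. It has $\nu=+1$. Likewise $\vartheta_3$ continues as $\vartheta_1-2\pi$ and then $\vartheta_3-2\pi$, giving $\nu=-1$. The branch $\vartheta_2$ continues as itself. ∎

By Eq. (5), the protocol (1) is pinned with $\Phi=3\phi=3\pi(1+\delta)$. The preceding section shows that it is regular for $|\delta|<1$, except at $|\delta|=1/3$. This proves Theorem 1(b).

In the winding regime each branch closes after one BZ. Its projector, which we call $\Pi_R,\Pi_F,\Pi_L$ for $\nu=+1,0,-1$, is then periodic and analytic in $q$, and hence exponentially local in space. Thus $\Pi_R-\Pi_L$ is a dressed pseudospin that is exactly conserved from one period to the next.

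Since $\mathrm{tr}(\Pi_\alpha G)=\partial_q\theta_\alpha$, a filled Floquet band transports exactly

$$\frac1{2\pi}\int_{\rm BZ}dq\;\mathrm{tr}(\Pi_\alpha G)=\nu_\alpha$$

particles per period. This integer is also the Berry-curvature integral used in Ref. [3], because the Schrödinger equation turns that curvature into $\langle\partial_qH\rangle-\partial_q\langle H\rangle$.

***Fine-tuning.*** No choice of waveform achieves this with two sites per cell.

**Theorem 3.** *Let $H(q,t)=\mathsf H(q,t/T)$ be a two-band drive with a fixed, piecewise continuous waveform $\mathsf H$, whose tunneling decays exponentially with distance, uniformly in time. Then any bounded interval contains only finitely many periods $T$ at which a band winds.*

The proof is in the SM. The theorem covers all two-band composite-pulse, counterdiabatic and slow pumping waveforms. Stretching the period is equivalent to scaling $H$, so no linear space of such two-band drives contains an open set with winding bands.

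The protocol (1) fixes no absolute pulse area, but it does fix the ratios between areas. Its terms commute at $q=0,\pi$, so Eq. (5) holds for any ramps that keep those ratios. This includes ramps during which $J$ and $J'$ overlap, as they did in Ref. [3].

Even the ratios can be freed. Consider the linear space of finite-range drives

$$H(q,t)=h(q,t)\,1+w(t)\cos^2(q/2)\,P_a+K(q,t)\sin q.\tag{8}$$

Here $h$ is any site-independent dispersion, $w$ multiplies a Wilson-type term [17] on the auxiliary site, and $K$ is any Hermitian trigonometric polynomial in $q$. Every such drive is pinned, with $\Phi=\int_0^Tw\,dt$.

**Theorem 4.** *Among the drives (8) with $2\pi<\Phi<4\pi$, the regular ones have winding numbers $+1,0,-1$, and:*

*(a) They are open. At bounded tunneling range, regularity survives all changes of $h,w,K$ for which $\int\max_q\|\Delta H\|\,dt$ is small enough.*

*(b) They are generic. Appending a step $e^{-iK_f\sin q}$ to any of these drives makes it regular for almost every constant, traceless, Hermitian $K_f$ with $\|K_f\|<\pi$.*

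*(c) One of them has tunneling range two and exactly the Dirac Floquet operator (3).*

The proof is in the SM. For a nearest-neighbor example, take spin-1 atoms with $|a\rangle=|m_F=1\rangle$ and the two-step drive

$$U(q)=e^{-i\Phi\cos^2(q/2)P_a}\,e^{-i\kappa F_x\sin q}.\tag{9}$$

Its bands are not linear, but they wind throughout the rectangle $2\pi<\Phi<4\pi$, $0<\kappa<\pi$.

***Discussion and outlook.*** With two bands, winding requires the eigenphases to meet after separating by exactly $2\pi$, which is a condition on the period. With three bands, the pseudospin pair at $q=0$ can remain degenerate while the auxiliary level passes it once. The condition then becomes the inequality $2\pi<\Phi<4\pi$.

This passage of one level through the others is the quasienergy anholonomy of a rank-one kick [18]. Zhou, Chen and Gong [19] used it in a three-band lattice to permute bands as an external parameter is cycled. Combined with pinned crossings, it produces winding in the crystal momentum itself.

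The protocol (1) costs one site per cell and a period $3/2$ times that of Ref. [3] at equal $J_0$. Its bands are exactly linear only at $T_0$, while the crossings and winding numbers are exact throughout the window. The protection covers errors that preserve Eq. (7). A generic on-site perturbation still opens gaps, as von Neumann-Wigner counting [20] requires for any finite number of bands.

All our results are analytic statements about clean, noninteracting tight-binding models. Disorder, interactions and an optical implementation of configuration III remain open.

## References

[1] T. Kitagawa, E. Berg, M. Rudner and E. Demler, Phys. Rev. B **82**, 235114 (2010).

[2] J. C. Budich, Y. Hu and P. Zoller, Phys. Rev. Lett. **118**, 105302 (2017).

[3] M. Lu, G. H. Reid, A. R. Fritsch, A. M. Piñeiro and I. B. Spielman, Phys. Rev. Lett. **129**, 040402 (2022).

[4] D. J. Thouless, Phys. Rev. B **27**, 6083 (1983).

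[5] L. Privitera, A. Russomanno, R. Citro and G. E. Santoro, Phys. Rev. Lett. **120**, 106601 (2018).

[6] S. Malikis and V. Cheianov, SciPost Phys. **12**, 203 (2022).

[7] J. Chiel, C. Jarzynski and J. Sau, arXiv:2402.10872.

[8] *Time-optimal control of periodic quantum systems*, arXiv:2612.38197.

[9] G. Cáceres-Aravena, P. Vildoso, H. Drüeke and R. A. Vicencio, arXiv:2607.10415.

[10] L. Yu, Y. Wu and Z.-Y. Wang, arXiv:2609.17116.

[11] Z. Fedorova, H. Qiu, S. Linden and J. Kroha, Nat. Commun. **11**, 3758 (2020).

[12] R. Zhang, X.-Y. Ouyang, X.-D. Dai and X. Dai, arXiv:2601.19991.

[13] A. Donís Vela *et al.*, arXiv:2201.02235.

[14] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Ch. II, Theorem 1.10.

[15] S. Wimperis, J. Magn. Reson. A **109**, 221 (1994).

[16] F. Nathan and M. S. Rudner, New J. Phys. **17**, 125014 (2015).

[17] K. G. Wilson, in *New Phenomena in Subnuclear Physics*, edited by A. Zichichi (Plenum, 1977).

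[18] A. Tanaka and M. Miyamoto, Phys. Rev. Lett. **98**, 160407 (2007).

[19] L. Zhou, C. Chen and J. Gong, arXiv:1608.08719.

[20] J. von Neumann and E. Wigner, Phys. Z. **30**, 467 (1929).

---

# Supplemental Materials

## I. Band projectors

We show that regularity is an open condition among pinned drives of bounded range. We also show that the band projectors of a regular drive are jointly analytic in $q$ and any analytic parameter that preserves pinning.

By the Dyson series, $\tilde U(q)$ is entire in $q$. On a bounded complex strip it depends continuously on the drive in the norm $\int\max_q\|H\|\,dt$, and analytically on analytic parameters. Let $\tilde G=i\tilde U^\dagger\partial_q\tilde U$, which differs from $G$ by a scalar.

At $q=0$ the auxiliary eigenvalue is isolated, because $\Phi\notin2\pi\mathbb Z$. Near $q=0$, let $\Pi(q)$ be the analytic rank-two spectral projector onto the other two eigenvalues. Define

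$$M_\pi(q)=i\,\frac{\tilde U(q)-1}{q-\pi},\qquad M_0(q)=i\,\frac{\Pi(q)\big[e^{-i\Phi/3}\tilde U(q)-1\big]\Pi(q)}{q}.$$

By Eq. (7), both singularities are removable for every pinned drive, with

$$M_\pi(\pi)=\tilde G(\pi),\qquad M_0(0)=\Pi(0)\tilde G(0)\Pi(0).$$

Cauchy's formula shows that $M_\pi$ and $M_0$ inherit the continuous and analytic dependence of $\tilde U$.

Regularity is equivalent to three matrices having simple spectrum: $M_\pi$ near $\pi$, $M_0$ on the range of $\Pi$ near $0$, and $\tilde U$ elsewhere. The three regions can be chosen compact, so the condition is open. The spectral projectors of these matrices, together with $1-\Pi$ near $0$, are the band projectors. They are jointly analytic because they belong to simple eigenvalues. ∎

## II. Pseudospin polarization

We prove Theorem 1(c). Expanding Eq. (2) about $\phi=\pi$ gives $U=U_0[1+i\pi\delta Z+O(\delta^2)]$, with

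$$Z=U_0^\dagger\big(2P_b-2P_a+\tfrac12\sigma_x\big)U_0+\tfrac12A(q).$$

The relevant elements are

$$Z_{\downarrow\uparrow}=\tfrac i2e^{-2iq}\sin q,\qquad Z_{a\uparrow}=-\tfrac{i}{\sqrt2}e^{-iq}\sin q.$$

The corresponding eigenvalues of $U_0$ are separated by $2|\sin q|$ and $2|\cos(q/2)|$. For $q\neq0,\pi$, nondegenerate perturbation theory gives

$$p(q,\delta)\equiv1-\langle{\uparrow}|\Pi_R|{\uparrow}\rangle=\pi^2\delta^2\left[\tfrac1{16}+\tfrac12\sin^2(q/2)\right]+O(|\delta|^3).$$

By Sec. I, $p$ is jointly analytic in $q$ and $\delta$. The expansion therefore holds on the whole BZ with a uniform remainder.

For every $N$, the spectral decomposition of $U^N$ gives $|\langle{\uparrow}|U^N|{\uparrow}\rangle|\ge(1-p)-p$. The probability of leaving $|{\uparrow}\rangle$ is thus at most $4p$, which is Eq. (4). For $|{\downarrow}\rangle$ the matrix elements and eigenvalue separations have the same magnitudes. ∎

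## III. Two-band drives

We prove Theorem 3. The Floquet operator is

$$U(q,T)=\mathcal T\exp\Big[-iT\int_0^1\mathsf H(q,u)\,du\Big].$$

Exponential decay makes $\mathsf H$ bounded and analytic in a strip of complex $q$. By the Dyson series, $U$ is real analytic on the whole $(q,T)$ plane.

Removing the periodic phase due to $\mathrm{tr}\,\mathsf H$ leaves $d_0-i\mathbf d\cdot\boldsymbol\sigma\in SU(2)$, with eigenvalues $d_0\pm i|\mathbf d|$. The function $f=|\mathbf d|^2$ is nonnegative, analytic and $2\pi$-periodic in $q$. If $f\equiv0$, no band winds, so assume otherwise.

Call $g$ a *root* on an open set if it is real and continuous, satisfies $g^2=f$, and is analytic outside a locally finite set of points.

### A. Local roots

Where $f>0$ we take $g=\sqrt f$. Near a zero of $f$, choose linear coordinates $(x,y)$ centered there with $f(0,y)\not\equiv0$. The Weierstrass preparation theorem gives $f=cW$. Here $c>0$ is analytic, and $W$ is a monic polynomial in $y$, with coefficients analytic in $x$, such that $W(0,y)=y^m$.

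Such polynomials factor uniquely. We may therefore write $W=W_1^2W_2$ with monic factors and $W_2$ square-free. The zero set of $W_1$ is nowhere dense, so $W_2\ge0$.

Every real zero of $W_2$ is then a minimum, and hence a multiple root in $y$. Unless $W_2=1$, its discriminant is a nonzero analytic function of $x$, which has no small zeros other than $x=0$. At $x=0$, $W_2$ is a power of $y$. Thus $W_2>0$ in a punctured neighborhood of the origin, and $g=W_1\sqrt{cW_2}$ is a root near that point.

### B. A global root

Let $g,g'$ be roots on a connected open set. Removing a locally finite set of points from a planar domain leaves it connected. On what remains, $g-g'$ and $g+g'$ are analytic and their product vanishes. Hence $g'=g$ everywhere or $g'=-g$ everywhere.

The local roots therefore form a two-sheeted covering of the plane. The plane is simply connected, so a global root $g$ exists. Applying the same uniqueness to $g(q+2\pi,T)$ shows that it equals $\pm g(q,T)$ with one fixed sign.

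### C. Absence of winding

The function $\lambda=d_0+ig$ is continuous on the plane, has modulus one, and is $4\pi$-periodic in $q$. Its winding over this period is a continuous integer-valued function of $T$. At $T=0$ we have $\lambda\equiv1$, so this winding vanishes for all $T$.

The points where $g$ fails to be analytic form a locally finite set that is periodic in $q$. Only finitely many values of $T$ in a bounded interval occur in this set. For every other $T$, the functions $\lambda(\cdot,T)$ and $\lambda^*(\cdot,T)$ are analytic in $q$. They are then the two analytic branches, and neither winds. ∎

## IV. Arbitrary waveforms

We prove Theorem 4. The winding numbers follow from Theorem 2, and part (a) follows from Sec. I. Changes of the period are included by extending $H$ by zero, which leaves $U$ unchanged.

### A. Generic regularity

The appended step preserves Eq. (7). Every degenerate element of $SU(3)$ has the form $D=e^{i\beta}(1-P)+e^{-2i\beta}P$, with $P$ a rank-one projector. These elements depend on five real parameters.

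Suppose that $e^{-iK_f\sin q}\tilde U(q)=D$ at some $q\neq0,\pi$. Since $\|K_f\|<\pi$, the principal logarithm gives

$$K_f=\frac{i\log[D\tilde U^\dagger(q)]}{\sin q}.$$

Such $K_f$ lie in a smooth image of the six-dimensional set of triples $(q,\beta,P)$. They have measure zero in the eight-dimensional space of traceless Hermitian matrices.

At the crossings, the step replaces $G(\pi)$ by $G(\pi)-K_f$, and it adds the pseudospin block of $K_f$ to that of $G(0)$. In each case the discriminant of the characteristic polynomial is a nonzero polynomial in $K_f$. The slopes are therefore distinct for almost every $K_f$, which proves (b).

### B. Exact Dirac bands

Define

$$|u_\pm(q)\rangle=\frac{|{\uparrow}\rangle\pm e^{-iq}|{\downarrow}\rangle}{\sqrt2},\qquad|y(q)\rangle=\frac{1+e^{iq}}2|u_-(q)\rangle+\frac{1-e^{iq}}2|a\rangle.$$

The vectors $|u_+\rangle$ and $|y\rangle$ are orthonormal. Hence $Y(q)=P_{u_+}+2P_y$ has eigenvalues $0,1,2$, and its tunneling range is two. It satisfies

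$$Y(0)=P_++2P_-,\qquad Y(\pi)=P_-+2P_a.$$

For $0\le t<T=\pi/\Omega$, take

$$H(q,t)=-\Omega\,e^{-i\Omega tY(\pi)}\,[Y(q)-Y(\pi)]\,e^{i\Omega tY(\pi)}.$$

Then $H(\pi,t)=0$ and $H(0,t)=\Omega(3P_a-1)$. The difference $H-\Omega\cos^2(q/2)(3P_a-1)$ is a trigonometric polynomial that vanishes at $q=0,\pi$, so it is divisible by $\sin q$. The drive thus has the form (8), with $w=3\Omega$ and $\Phi=3\pi$.

Differentiation shows that $U(q,t)=e^{-i\Omega tY(\pi)}e^{i\Omega tY(q)}$. At $t=T$,

$$U(q)=(1-2P_-)(1-2P_{u_+})=\big[-\sigma_xA(q)\big]\oplus1=U_0(q).$$

This operator is regular by inspection, which proves (c). ∎

### C. The spin-1 example

In Eq. (9), let $V=e^{-i\kappa F_x\sin q}$ with $0<\kappa<\pi$. For $q\neq0,\pi$ it has three distinct eigenvalues, and each eigenvector overlaps $|m_F=1\rangle$. Either the other factor in Eq. (9) is the identity or the Lemma applies. In both cases $U(q)$ is nondegenerate.

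At the crossings, $G(\pi)=-\kappa F_x$ has eigenvalues $0,\pm\kappa$. The block of $G(0)=\kappa F_x$ on $m_F=0,-1$ has eigenvalues $\pm\kappa/\sqrt2$. The drive is therefore regular, and Theorem 2 gives winding numbers $+1,0,-1$ for all $2\pi<\Phi<4\pi$. ∎
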